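# Analytic and Nash right–left equivalence without Popescu's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiota proved that analytically right–left equivalent Nash maps between compact Nash manifolds are Nash right–left equivalent. The known proofs quote a global nested approximation theorem, which rests on general Néron desingularization. We give a direct proof, by induction on the length of a regular sequence, that quotes neither desingularization nor any Artin-type approximation theorem.

## 1. Introduction

A *Nash manifold* is a semialgebraic analytic submanifold of a Euclidean space. A *Nash map* is an analytic map with semialgebraic graph.

**Theorem 1** (Shiota [Sh]). *Let $f:M\to N$ and $g:M'\to N'$ be Nash maps between compact Nash manifolds. Let $a:M\to M'$ and $b:N\to N'$ be analytic diffeomorphisms with $g\circ a=b\circ f$. Then there are Nash diffeomorphisms, arbitrarily $C^\infty$-close to $a$ and $b$, that satisfy the same equation.*

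**Previous proofs.** The simplest proof I know of is that of Fichou, Quarez and Shiota [FQS], which streamlines the original. Both proofs use global equations for Nash ideal sheaves [CRS] to reduce Theorem 1 to the global nested approximation theorem of Fichou and Shiota [FS, Proposition 3.1]. The difficulty lies in these quoted results, which depend on Popescu's general Néron desingularization [P1, Sp].

Bilski and Parusiński [BP] removed desingularization from the proof of Lempert's complex approximation theorem [Le], but that theorem is not nested. Popescu [P2] gives an easier proof of desingularization for local $\mathbb Q$-algebras, but the rings needed here are not local.

**What is new.** The contribution is the proof. We replace the whole chain of quoted theorems by two lemmas, one induction (§2), and the implicit function theorem (§3). The reduction in §4 is that of [Sh, FQS], with the Nash sheaf theory removed. Section 5, which is not needed for Theorem 1, proves Shiota's more general statement for germs along compact semialgebraic sets.

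Besides textbook commutative algebra and semialgebraic geometry, the proof of Theorem 1 uses Frisch's Noetherianity theorem, Cartan's Theorem B, and Weierstrass approximation by polynomials.

The idea is to solve equations modulo a regular sequence $\delta$. At the generic points of $\{\delta=0\}$ this concerns only truncated power series, and is easy. What goes wrong elsewhere is measured by one function $\Delta$. Newton's method then reduces the problem to one modulo the squares of the longer sequence $(\delta,\Delta)$. A long enough regular sequence generates the unit ideal, and then there is nothing to solve. One never has to keep track of a non-smooth locus, as the proofs of Popescu's theorem do.

Several ingredients are borrowed. Newton's method modulo the square of a Jacobian goes back to Tougeron, Artin and Elkik [To, Ar, El]. Passing to an Artinian quotient at a generic point is a step in Popescu's proof. Perturbing a section of a smooth algebra is the method of [CRS, Le, FS]. The reparametrization in §4 and the multiplier in §5 appear in [BP, §4.1].

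## 2. Lifting solutions

### Setting

Let $X\subset M$ and $Y\subset N$ be compact semialgebraic subsets of Nash manifolds. For Theorem 1 one may take $X=M$ and $Y=N$ throughout. Write $x$ and $y$ for the tuples of ambient coordinates on $M$ and $N$. Let $\mathcal O(X)$ be the ring of germs along $X$ of analytic functions on $M$, and put
$$R=\mathcal O(Y),\qquad \Lambda=\mathcal O(X\times Y).$$

All tuples are finite, congruences between tuples are componentwise, and $\partial G$ is the Jacobian matrix of a tuple $G$ of polynomials. A sequence in a ring is *regular* if each term is a non-zero-divisor modulo the preceding ones. We allow it to generate the unit ideal. Squaring the terms of a regular sequence gives a regular sequence.

We use two standard facts.

**(F1)** *The ring $\Lambda$ is Noetherian. Its maximal ideals are the ideals $\mathfrak m_p$ of the points $p\in X\times Y$, and its completion $\hat\Lambda_p$ at $\mathfrak m_p$ is the ring of formal power series at $p$.*

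Noetherianity is Frisch's theorem [Fr], and the description of the completion follows from Cartan's Theorem B. If a family of functions has no common zero, then by compactness a finite sum of their squares is a unit. This identifies the maximal ideals. Consequently $\Lambda$ is a regular ring of finite dimension, and membership in an ideal can be tested on Taylor series. The same holds for $R$.

**(F2)** *Let $\mathfrak q\subset\Lambda$ be a prime and $\mathfrak p=\mathfrak q\cap R$. A regular system of parameters $s$ of $R_{\mathfrak p}$ extends to a regular system of parameters $(s,t)$ of $\Lambda_{\mathfrak q}$.*

Indeed, the analytic vector fields on $N$ span every tangent space. In characteristic zero this implies the Jacobian criterion at every prime of $R$ [Ma, Theorems 30.6 and 30.8]: there are such fields $\xi_i$ for which the square matrix $(\xi_i s_j)$ is invertible over $R_{\mathfrak p}$. The $\xi_i$ act on $\Lambda_{\mathfrak q}$ and send $\mathfrak q^2\Lambda_{\mathfrak q}$ into $\mathfrak q\Lambda_{\mathfrak q}$. Hence the $s_j$ are linearly independent in the cotangent space of $\Lambda_{\mathfrak q}$.

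### Models

Let $E\in R[W]^n$, and let $w$ be a tuple in $\Lambda$ that includes the coordinates $x$. Suppose that $E(w)=0$ and that some $n\times n$ minor of $\partial E(w)$ is a unit of $\Lambda$. In $R[W]/(E)$, invert every element whose value at $w$ is a unit. We call the resulting ring $S$, together with the evaluation map $\varphi:S\to\Lambda$, a *model*. The simplest model has $n=0$ and $w=x$.

A model can be enlarged in two ways.

* **(M1)** Adjoin a free variable with any prescribed value in $\Lambda$.
* **(M2)** Given $\mu\in(\ker\varphi)^c$, and $Q\in S[Z_1,\dots,Z_c]^c$ with no terms of degree below $2$, adjoin a solution $z$ of $\mu+z+Q(z)=0$, with $\varphi(z)=0$.

In (M2), after clearing denominators, the Jacobian matrix is block triangular and its new diagonal block at $(w,0)$ is a unit times the identity. So the result is again a model. In both cases the old model maps to the new one compatibly with $\varphi$, and we keep the name $S$.

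**Lemma 2.** *Let $d_1,\dots,d_r$ be elements of a model $S$. If $\varphi(d_1),\dots,\varphi(d_r)$ is a regular sequence, then so is $d_1,\dots,d_r$.*

*Proof.* By the sum of squares argument in (F1), every maximal ideal of $S$ has the form $\mathfrak n=\varphi^{-1}(\mathfrak m_p)$. To check that $d_i$ is a non-zero-divisor modulo its predecessors, it suffices to work in the completions $\hat S_{\mathfrak n}$ with $d_1,\dots,d_i\in\mathfrak n$.

The ring $\hat S_{\mathfrak n}$ is regular, by the condition on $\partial E$. It maps onto the regular local ring $\hat\Lambda_p$, because $x$ and $y$ lie in $\varphi(S)$. The kernel is therefore generated by a regular sequence $\sigma$. By hypothesis $(\sigma,d_1,\dots,d_i)$ is regular. Regular sequences in the maximal ideal of a Noetherian local ring can be permuted, so $d_1,\dots,d_i$ is regular. ∎

### The generic step

Consider a tuple $u$ in $\Lambda$, and tuples $D=(D_1,\dots,D_r)$ and $F$ in $R[U]$, such that
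$$\delta:=D(u)\ \text{ is a regular sequence},\qquad F(u)\equiv0 \bmod(\delta).\tag{$H_r$}$$
Put $I=(\delta_1^2,\dots,\delta_r^2)\subset\Lambda$.

**Lemma 3.** *Assume $(H_r)$ and $(\delta)\ne\Lambda$. After appending entries to $u$ and variables to $U$, there are a tuple $G$, a matrix $B$ and an element $\Delta$, all over $R[U]$, such that:*

1. *$G(u)\equiv0\bmod I$, and $\Delta(u)$ is a non-zero-divisor modulo $(\delta)$;*
2. *$\partial G\cdot B=\Delta\cdot\mathrm{Id}$ and $\Delta F\equiv0\bmod(G,D)$ in $R[U]$.*

*Proof.* In a regular ring, an ideal generated by a regular sequence has no embedded primes. So $(\delta)$ and $I$ have the same associated primes $\mathfrak q_1,\dots,\mathfrak q_l$. The total ring of fractions of $\Lambda/I$ is $\Omega=\prod_j\Omega_j$, where $\Omega_j=(\Lambda/I)_{\mathfrak q_j}$.

We look for a tuple $w$, and for a tuple $G$ and an element $q$ in $R[U,W]$, such that
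$$G(u,w)=0,\quad \partial G(u,w)\text{ is surjective},\quad q(u,w)\text{ is a unit},\quad qF\equiv0\bmod(G,D).\tag{1}$$
Here $\partial G$ is taken with respect to $(U,W)$, and the last congruence is in $R[U,W]$. We achieve (1) first in each $\Omega_j$, then in $\Omega$, and finally in $\Omega$ with $w$ coming from $\Lambda$.

*Step 1: one prime.* Let $\mathfrak q=\mathfrak q_j$, and take $\mathfrak p,s,t$ as in (F2). Choose $e\ge1$ with $\mathfrak q^e\Lambda_{\mathfrak q}\subset I\Lambda_{\mathfrak q}$. It suffices to achieve (1) in $A=\Lambda_{\mathfrak q}/\mathfrak q^{e+1}\Lambda_{\mathfrak q}$, which maps onto $\Omega_j$.

Choose a coefficient field $k$ of $R_{\mathfrak p}/\mathfrak p^{e+1}R_{\mathfrak p}$. Since the characteristic is zero, $k$ extends to a coefficient field $K$ of $A$. Then
$$A=K[s,t]/(s,t)^{e+1},$$
and the image of $R_{\mathfrak p}$ in $A$ is generated by $k$ and $s$.

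Write the entries of $u$ in $A$ as polynomials in $s,t$ over $K$. Let $w$ consist of $t$ and the coefficients of these polynomials. Let $T\subset W$ be the variables corresponding to $t$, and let $K_0\subset K$ be the field generated over $k$ by the coefficients.

Let $(P,\mathfrak n)$ be the localization of $R[U,W]$ at the preimage of the maximal ideal of $A$ under evaluation at $(u,w)$. The image of $P\to A$ is
$$A_0=K_0[s,t]/(s,t)^{e+1}.$$
If $J$ is the kernel, then $\mathfrak n=J+(s,T)$. We can therefore choose polynomials $G$ in $J$ whose classes form a basis of $\mathfrak n/(\mathfrak n^2+(s,T))$. They are independent in the cotangent space of $P/(s)$, which is a local ring of a polynomial ring over a field of characteristic zero. By the Jacobian criterion, $\partial G(u,w)$ is surjective.

By Nakayama's lemma, $\mathfrak n=(G,s,T)$. So the length of $P/((G)+\mathfrak n^{e+1})$ is at most the number of monomials of degree $\le e$ in $s,t$. This number is the length of its quotient $A_0$. Hence $J=(G)+\mathfrak n^{e+1}$.

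Since $A$ is free over $A_0$, we have $\delta A\cap A_0=\delta A_0$. The preimage of $\delta A$ in $P$ is thus $(G,D)+\mathfrak n^{e+1}$. This preimage contains $\mathfrak n^e$, so $\mathfrak n^e\subset(G,D)$ by Nakayama's lemma. It also contains the entries of $F$, so $F\equiv0\bmod(G,D)P$. Clearing a denominator gives $q$.

*Step 2: all primes.* Let $w_j,G_j,q_j$ satisfy (1) in $\Omega_j$. We may add a variable $W_i$ with value $0$, with or without the equation $W_i=0$. So we may assume that all the $G_j$ have the same variables and the same length.

Add one more variable $\tau$, with value $j$ in $\Omega_j$. Let $\ell_j(\tau)$ be the Lagrange polynomials for the nodes $1,\dots,l$. Then
$$G=\Big(\sum_j\ell_j(\tau)G_j,\ \prod_j(\tau-j)\Big),\qquad q=\sum_j\ell_j(\tau)q_j$$
satisfy (1) in $\Omega$. Indeed, the Jacobian matrix is block triangular, and the congruence follows from the Chinese remainder theorem.

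*Step 3: denominators.* Write $w=\tilde w/h$, with $\tilde w$ and $h$ in $\Lambda$ and $h$ a unit in $\Omega$. Take a new variable $H$, and replace $w$, $G$, $q$ by
$$(\tilde w,h),\qquad H^dG(U,W/H),\qquad H^{d'}q(U,W/H),\qquad\text{where } d'\gg d\gg0.$$
This preserves (1), since the old columns of the Jacobian matrix are only multiplied by units. Append $(\tilde w,h)$ to $u$. As $\Lambda/I$ embeds in $\Omega$, we get $G(u)\equiv0\bmod I$.

By prime avoidance, the ideal of maximal minors of $\partial G$ contains an element $\Delta_0$ whose value at $u$ lies in no $\mathfrak q_j$. Put $\Delta=q\Delta_0$. Cramer's rule gives $B$. ∎

### The induction

**Proposition 4.** *Under $(H_r)$, there are a model $S$ and a tuple $v$ in $S$ with $\varphi(v)=u$ and $F(v)\equiv0\bmod(D(v))$.*

*In particular, taking $r=0$, every solution in $\Lambda$ of a polynomial system over $R$ lifts to a solution in a model.*

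*Proof.* If $(\delta)=\Lambda$, take any lift $v$ of $u$ by (M1). Then $\sum D_i(v)^2$ is a unit, and we are done. This covers all $r>\dim\Lambda$.

We proceed by descending induction on $r$, and assume $(\delta)\neq\Lambda$. Take $G,B,\Delta$ from Lemma 3. The sequence $\delta_1^2,\dots,\delta_r^2,\Delta(u)^2$ is regular, and $G(u)$ vanishes modulo it. The case $r+1$ gives a model $S$, a lift $v$ of $u$, and tuples $\mu,\lambda_i$ in $S$ with
$$G(v)=\Delta(v)^2\mu+\sum_iD_i(v)^2\lambda_i.\tag{2}$$

Applying $\varphi$ gives $\Delta(u)^2\varphi(\mu)\equiv0\bmod I$. Hence $\varphi(\mu)=\sum\delta_i^2\eta_i$ for some tuples $\eta_i$ in $\Lambda$. Lift these to $\tilde\eta_i$ by (M1). Replace $\mu$ by $\mu-\sum D_i(v)^2\tilde\eta_i$, and $\lambda_i$ by $\lambda_i+\Delta(v)^2\tilde\eta_i$. Then (2) still holds, and now $\varphi(\mu)=0$.

Put $V=v+\Delta(v)B(v)Z$, with new variables $Z$. By Taylor's formula,
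$$G(V)=G(v)+\Delta(v)^2\big(Z+Q_0(Z)\big),\qquad D_i(V)=D_i(v)+\Delta(v)L_i(Z),$$
where $Q_0$ has no terms of degree below $2$ and $L_i(0)=0$. The second formula gives $D_i(v)^2\equiv\Delta(v)^2L_i(Z)^2$ modulo $D_i(V)$. With (2), we obtain
$$G(V)\equiv\Delta(v)^2\Big(\mu+Z+Q_0(Z)+\sum_iL_i(Z)^2\lambda_i\Big)\bmod(D(V)).$$

By (M2), adjoin a zero $z$ of the bracket with $\varphi(z)=0$, and set $v'=V(z)$. Then $\varphi(v')=u$ and $G(v')\equiv0\bmod(D(v'))$. By Lemma 3,
$$\Delta(v')F(v')\equiv0\bmod(D(v')).$$
The sequence $(D(v'),\Delta(v'))$ lifts the regular sequence $(\delta,\Delta(u))$. By Lemma 2 we may cancel $\Delta(v')$. So $v'$ is the required lift. ∎

## 3. Approximation

We say that a sequence of germs *converges* if it has representatives on one fixed neighbourhood that converge there in the $C^\infty$ topology.

**Proposition 5.** *Let $F$ be a tuple of real polynomials. Let $u$ be a tuple in $\mathcal O(Y)$ and $v$ a tuple in $\mathcal O(X\times Y)$, with $F(u,v)=0$. Then there are Nash tuples $u_\nu(y)\to u$ and $v_\nu(x,y)\to v$ with $F(u_\nu,v_\nu)=0$.*

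*Proof.* We first prove the proposition under the following assumption on $Y$.

> (A) Every solution in $\mathcal O(Y)$ of a real polynomial system is a limit of Nash solutions in $\mathcal O(Y)$.

Regard $F(u,\cdot)$ as a system over $R$. By Proposition 4, $v$ lifts to a solution in a model, given by equations $E$ and a tuple $w$. Write the lift as $P/H$, with $P$ and $H$ polynomial over $R$. After clearing denominators, we have $v=P(w)/H(w)$ and an identity
$$H_1\,H^d\,F(u,P/H)=\Gamma\cdot E\quad\text{in }R[W].\tag{3}$$
Here $d\ge\deg F$, $\Gamma$ is a matrix over $R[W]$, and $H(w)$ and $H_1(w)$ are units.

Identity (3) is a finite system of real polynomial equations in $u$ and the coefficients of $E,P,H,H_1,\Gamma$. All of these lie in $R$. By (A), we can approximate them by Nash germs in $R$ so that (3) still holds. Denote the results by $u_\nu,E_\nu,P_\nu$, and so on.

Split $w=(w',w'')$ so that the square matrix $(\partial E/\partial W'')(w)$ is invertible. By Weierstrass approximation, choose real polynomial maps $w'_\nu\to w'$. Apply the implicit function theorem on a small compact neighbourhood of $X\times Y$. For large $\nu$, the equation
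$$E_\nu(w'_\nu,w''_\nu)=0$$
has a unique solution $w''_\nu$ near $w''$, and $w''_\nu\to w''$. The equation is Nash, so $w''_\nu$ is locally Nash. By compactness it is Nash near $X\times Y$.

Put $w_\nu=(w'_\nu,w''_\nu)$. For large $\nu$, both $H_\nu(w_\nu)$ and $H_{1,\nu}(w_\nu)$ are units. So $v_\nu=P_\nu(w_\nu)/H_\nu(w_\nu)$ is Nash, converges to $v$, and satisfies $F(u_\nu,v_\nu)=0$ by (3).

It remains to remove the assumption. If $N$ is a point, then $R=\mathbb R$ and (A) is trivial, so the proposition holds. But in this case the proposition says that (A) holds for the arbitrary compact semialgebraic set $X\subset M$. Hence (A) always holds. ∎

## 4. Proof of Theorem 1

We use the Artin–Mazur description of Nash maps [BCR, Theorem 8.4.4]. Given a Nash map from a connected Nash manifold to $\mathbb R^n$, the manifold is Nash diffeomorphic to an open subset of a real algebraic set, in such a way that the map becomes polynomial. The same follows for disconnected manifolds by placing the components in parallel hyperplanes.

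Apply this first to $N$ and $N'$, and then to $f$ and $g$. We may thus assume that $f$ and $g$ are polynomial, and that $M,N,M',N'$ are open in the zero sets of polynomials $\rho_M,\rho_N,\rho_{M'},\rho_{N'}$.

The map $g(a(x))-b(y)$ vanishes on the graph of $f$. This graph is a submanifold of $M\times N$, whose ideal is generated at each point by the entries of $y-f(x)$. By (F1), there is a matrix $C$ over $\mathcal O(M\times N)$ such that
$$g(a)-b=C\cdot(y-f(x)),\qquad \rho_M(x)=\rho_N(y)=\rho_{M'}(a)=\rho_{N'}(b)=0.\tag{4}$$

Apply Proposition 5 to the system (4), with $u=(y,b)$ and $v=(x,a,C)$. We get Nash solutions
$$y_\nu(y),\quad b_\nu(y),\quad x_\nu(x,y),\quad a_\nu(x,y),\quad C_\nu(x,y).$$
For large $\nu$, the first four take values in $N,N',M,M'$ respectively, because these manifolds are open in the zero sets of the $\rho$'s.

The map $(x_\nu,y_\nu)$ tends to the identity of $M\times N$. For large $\nu$ it therefore has a Nash inverse, which also tends to the identity. The second component of this inverse is $y_\nu^{-1}(y)$, a function of $y$ alone. Composing all five maps with the inverse, we may assume that $x_\nu=x$ and $y_\nu=y$, while $b_\nu$ still depends only on $y$.

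Now substitute $y=f(x)$ in the first equation of (4), and put $\alpha_\nu(x)=a_\nu(x,f(x))$. We obtain
$$g\circ\alpha_\nu=b_\nu\circ f,\qquad \alpha_\nu\to a,\qquad b_\nu\to b.$$
Since the manifolds are compact, the Nash maps $\alpha_\nu$ and $b_\nu$ are diffeomorphisms for large $\nu$. ∎

## 5. Germs along compact semialgebraic sets

The following is [Sh, Theorem 1].

**Theorem 6.** *Let $X,Y,X',Y'$ be compact semialgebraic subsets of Nash manifolds $M,N,M',N'$. Let $f:(M,X)\to(N,Y)$ and $g:(M',X')\to(N',Y')$ be Nash map germs. Suppose that $g\circ a=b\circ f$ for analytic diffeomorphism germs $a,b$ with $a(X)=X'$ and $b(Y)=Y'$. Then there are Nash diffeomorphism germs with the same properties.*

*Proof.* Shrink the manifolds so that $f$ and $g$ are defined everywhere. The argument of §4, carried out in $\mathcal O(X\times Y)$, gives Nash open embeddings $\alpha_\nu\to a$ and $b_\nu\to b$ on fixed neighbourhoods of $X$ and $Y$, with $g\circ\alpha_\nu=b_\nu\circ f$. We add finitely many equations to (4) to force $\alpha_\nu(X)=X'$.

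Let $X_d=X$, where $d=\dim X$. Let $X_{k-1}$ be the set of points of $X_k$ near which $X_k$ is not a $k$-dimensional analytic submanifold. The smooth points of a semialgebraic set form a semialgebraic set (Łojasiewicz; see [St]). So $X_{k-1}$ is compact and semialgebraic, of dimension less than $k$. Define $X'_k$ likewise. Then $a(X_k)=X'_k$.

Let $\Sigma$ be one of the finitely many components of $X_k\setminus X_{k-1}$, and put $\Sigma'=a(\Sigma)$. Choose $p\in\Sigma$ such that $p$ and $a(p)$ are nonsingular points of the Zariski closures of $\Sigma$ and $\Sigma'$. Near these points the closures coincide with $\Sigma$ and $\Sigma'$. Let polynomials $\pi_i$ generate the ideal of the first closure, and let $\pi'$ be a polynomial whose zero set is the second.

The germ of $\pi'\circ a$ at $p$ lies in the ideal $(\pi_i)$. By (F1), there are $h,\lambda_i\in\mathcal O(X)$ with $h(p)\neq0$ and
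$$h\,\pi'(a)=\sum_i\lambda_i\,\pi_i(x).$$
Add this equation to (4) for every $\Sigma$, and include $h$ and the $\lambda_i$ in $v$. For large $\nu$, the perturbed $h$ is still nonzero at $p$. Hence $\alpha_\nu$ maps a neighbourhood of $p$ in $\Sigma$ into $\Sigma'$.

We show by induction on $k$ that $\alpha_\nu(X_k)=X'_k$, starting from $X_{-1}=\emptyset$. By injectivity and the case $k-1$, $\alpha_\nu$ maps $\Sigma$ into $M'\setminus X'_{k-1}$, in which $\Sigma'$ is a closed analytic submanifold. Analytic continuation gives $\alpha_\nu(\Sigma)\subset\Sigma'$. The image is open in $\Sigma'$ because the dimensions agree. It is closed in $\Sigma'$ because it is the intersection of $\Sigma'$ with the compact set $\alpha_\nu(\Sigma\cup X_{k-1})$. So $\alpha_\nu(\Sigma)=\Sigma'$, which completes the induction.

The analogous equations for $Y$, added at the same time with their new unknowns included in $u$, give $b_\nu(Y)=Y'$. ∎

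## References

[Ar] M. Artin, Algebraic approximation of structures over complete local rings, *Publ. Math. IHÉS* 36 (1969), 23–58.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BP] M. Bilski, A. Parusiński, Approximation of holomorphic maps from Runge domains to affine algebraic varieties, arXiv:1105.2272.

[CRS] M. Coste, J. M. Ruiz, M. Shiota, Approximation in compact Nash manifolds, *Amer. J. Math.* 117 (1995), 905–927.

[El] R. Elkik, Solutions d'équations à coefficients dans un anneau hensélien, *Ann. Sci. École Norm. Sup.* 6 (1973), 553–603.

[FQS] G. Fichou, R. Quarez, M. Shiota, Artin approximation compatible with a change of variables, arXiv:1511.01262.

[FS] G. Fichou, M. Shiota, On almost Blow-analytic equivalence, arXiv:0812.2335.

[Fr] J. Frisch, Points de platitude d'un morphisme d'espaces analytiques complexes, *Invent. Math.* 4 (1967), 118–138.

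[Le] L. Lempert, Algebraic approximations in analytic geometry, *Invent. Math.* 121 (1995), 335–353.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[P1] D. Popescu, General Néron desingularization and approximation, *Nagoya Math. J.* 104 (1986), 85–115.

[P2] D. Popescu, Simple General Neron Desingularization in local Q-algebras, arXiv:1802.05109.

[Sh] M. Shiota, Analytic and Nash equivalence relations of Nash maps, arXiv:1004.4093.

[Sp] M. Spivakovsky, A new proof of D. Popescu's theorem on smoothing of ring homomorphisms, *J. Amer. Math. Soc.* 12 (1999), 381–444.

[St] J. Stasica, Smooth points of a semialgebraic set, *Ann. Polon. Math.* 82 (2003), 149–153.

[To] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.
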